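\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dsim}{\stackrel{\centerdot}{\sim}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\fb}{\mathfrak{b}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Nesting graphs in the $O(n)$ loop model]{Nesting graphs in the $O(n)$ loop model on random maps: a short proof of the large volume asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borot and Garcia-Failde found the large volume asymptotics of maps of any topology which carry a critical $O(n)$ loop model and realize a given nesting graph. We give a short proof of their theorem, in the dense and dilute phases. The generating series is a finite sum of products, whose factors are estimated by diagonalizing one operator and by one inequality on degrees. Positivity of coefficients then gives the asymptotics from inside the unit disk, and shows that the constant is not zero. The same argument yields the large deviations of arm lengths, where we correct a logarithmic factor.
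\end{abstract}

\maketitle

\section{Introduction}

Maps have been enumerated by recursive decomposition since Tutte \cite{Tutte}. When the face degrees are bounded, one finds the critical exponents of pure gravity. Other exponents appear when the maps carry self-avoiding loops with a weight $n\in(0,2)$ each. This $O(n)$ model has a dense and a dilute critical phase \cite{Kostov89}. It was solved with elliptic functions in \cite{EK}, and a combinatorial solution, which allows a bending energy for the loops, was given in \cite{BBG}.

Borot, Bouttier and Duplantier \cite{BBD} described how the loops are nested in large disks and cylinders. Borot and Garcia-Failde \cite{BGF} then treated all topologies. Their proof, also presented in \cite{GF}, is the only one we know. It runs the topological recursion on an elliptic curve, minimizes an exponent over colored trivalent graphs, estimates gluing integrals by steepest descent, and concludes with a delta-analyticity property from \cite{BBD}. The proof below needs none of these four steps.

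\subsection{Outline and main results}

\subsubsection{Maps and their nesting graphs}
We work with the bending energy model on triangulations, recalled in Section~\ref{S2}. A configuration has genus $\mathsf g$ and $k$ marks, which are boundaries or points. At least one mark is a boundary, and we always assume
$$
\chi=2\mathsf g-2+k>0 .
$$
The nesting graph $\Gamma$ records how the loops separate the marks and the handles. Its edges, called arms, stand for sequences of $P(\mathsf e)\geq1$ parallel loops. We denote by $\sF_\Gamma(u)$ the generating series of the configurations with nesting graph $\Gamma$ and given perimeters, with a weight $u$ per vertex.

\subsubsection{Critical behavior}
The parameters are chosen at a non-generic critical point. Write $n=2\cos\pi b$ with $b\in(0,\frac12)$, and
$$
(\mathfrak d,c)=\big(1,\tfrac1{1-b}\big)\ \text{ in the dense phase},\qquad (\mathfrak d,c)=(-1,1)\ \text{ in the dilute phase}.
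$$
Let the number of vertices $V$ tend to infinity. Among the marks, $k_{\rm L}$ are \emph{macroscopic} boundaries, of perimeters $L_i\sim\ell_iV^{c/2}$ with $\ell_i>0$. The other $k_{\rm S}$ are \emph{microscopic}: they are points, or boundaries of fixed positive perimeter. Let $E^{\rm S}$ be the set of arms which end at a univalent vertex of genus $0$ whose only mark is microscopic. Let $k_{\rm S}^{(0,2)}=|E^{\rm S}|$, and let $E'$ be the set of the other arms.

\begin{notation}
The letter $C$ stands for positive constants which may change from line to line. We write $F\dsim G$ for $F\sim CG$, $F\lesssim G$ for $F\le CG$, and $F\asymp G$ for $F\lesssim G\lesssim F$.
\end{notation}

\begin{theorem}\label{main1}
Let $|\mathbf L|$ be the sum of the macroscopic perimeters, and let $\gamma_*$ be the constant defined in \eqref{X}. When $V\to\infty$,
$$
[u^V]\,\sF_\Gamma\ \dsim\ \gamma_*^{|\mathbf L|}\;V^{-1+c\left((2\mathsf g-2+k)(1-\mathfrak d\frac b2)-\frac14k_{\rm S}+(\frac14-\frac b2)k_{\rm S}^{(0,2)}\right)} .
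$$
\end{theorem}

This is the main theorem of \cite{BGF} (Theorems 1.2 and 7.1 in the arXiv version, to which all our references point). The factor $\gamma_*^{|\mathbf L|}$ is omitted there. The second result involves the function of \cite{BBD}
$$
J(p)=p\ln\Big(\frac2n\,\frac p{\sqrt{1+p^2}}\Big)+\operatorname{arccot}p-\arccos\frac n2 .
$$

\begin{theorem}\label{main2}
Let $P(\mathsf e)=\frac{c\ln V}{2\pi}\,p(\mathsf e)$ for $\mathsf e\in E^{\rm S}$ and $P(\mathsf e)=\frac{c\ln V}{\pi}\,p(\mathsf e)$ for $\mathsf e\in E'$ be integers, with $p(\mathsf e)\gtrsim1$ and $p(\mathsf e)=o(\ln V)$. Given $\Gamma$, $V$ and the perimeters, the probability that the arms have these lengths satisfies
$$
\mathbb P[\mathbf P]\ \asymp\ \prod_{\mathsf e\in E^{\rm S}}\frac{V^{-\frac c{2\pi}J(p(\mathsf e))}}{p(\mathsf e)^{5/2}\,(\ln V)^{1/2}}\ \prod_{\mathsf e\in E'}\frac{V^{-\frac c\pi p(\mathsf e)\ln(2/n)}}{(p(\mathsf e)\ln V)^{3/2}} .
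$$
If $p(\mathsf e)$ has a limit in $(0,\infty]$ for every $\mathsf e\in E^{\rm S}$, then $\asymp$ can be replaced by $\dsim$.
\end{theorem}

The powers of $V$ are those of \cite[Theorems 1.4 and 7.3]{BGF}. The factor $(\ln V)^{-3/2}$ for $\mathsf e\in E'$ is missing there, so that statement needs this correction when $E'\neq\emptyset$. The length of such an arm has a tail $P^{-3/2}(n/2)^P$, and not $(n/2)^P$.

\subsubsection{Steps of the proofs}
The pieces between the loops are maps without loops. Their generating series are Laurent polynomials in a suitable coordinate, which turns $\sF_\Gamma$ into a finite sum of products of vertex and line factors (Section~\ref{S2}). The operator which adds one loop to an arm is a Fourier multiplier. This gives the line factors for real $u\to1$ (Section~\ref{S3}). Integrating one of them with respect to $u$ gives the disk, and the vertex factors follow by counting degrees (Section~\ref{S4}). Since our series have nonnegative coefficients, real estimates imply bounds for complex $|u|<1$ (Section~\ref{S5}). These suffice to extract coefficients (Section~\ref{S6}).

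The results on maps that we take from the literature are stated in Theorems~\ref{planar} and \ref{TR}. The first concerns disks and cylinders, and the second is the topological recursion for maps without loops. No result of \cite{BGF} is used.

Several ideas are borrowed. In the continuum limit, Kostov \cite{Kostov92} and Higuchi and Kostov \cite{HK} gave Feynman rules made of one-matrix vertices and of propagators diagonal on plane waves. Proposition~\ref{glue} is a lattice counterpart of these rules for one nesting graph, and the polynomials $Q_a^*$ below appear in \cite{HK}. Counting degrees in the moments of the potential goes back to \cite{ACKM}. The elliptic coordinate is that of \cite{EK,BBG}. Budd diagonalized closely related operators in \cite{Budd1}, and studied nesting in pointed disks by random walks in \cite{Budd2}. The expansions in the variable $z$ count maps with tight boundaries \cite{BGM}. Lemma~\ref{transfer} follows the classical Fourier proof of local limit theorems.

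\section{Generating series in the bending energy model}\label{S2}

\subsection{Definitions}
A \emph{configuration} is a connected orientable map with labeled rooted boundary faces and labeled marked vertices. Its other faces are triangles, and it carries disjoint simple loops, drawn on the dual map, which avoid the boundaries. The weights are $u$ per vertex, $n$ per loop, $g$ per unvisited triangle, $h>0$ per visited triangle, and $\alpha$ per pair of successive turns of a loop in the same direction. We assume $g,\alpha\geq0$ and $(g,\alpha)\neq(0,0)$. The excluded case is bipartite, and it is also excluded in \cite[Section 5.1]{BGF} by the condition $|\gamma_-^*|<\gamma_+^*$. Marked points are pairwise distinct until Section~\ref{coincide}.

A loop is \emph{separating} unless it bounds a disk without marks. Cut the surface along the separating loops. The pieces which are not unmarked annuli are the vertices of $\Gamma$, and each remembers its genus $\mathsf h(\mathsf v)$ and its marks. A maximal sequence of $P$ separating loops, with unmarked annuli in between, is an arm of length $P$. If $\Gamma$ has automorphisms, the nesting graph of a configuration is identified with $\Gamma$ uniformly at random.

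The \emph{slots} of a vertex $\mathsf v$ are its marks and its half-edges. If there are $k(\mathsf v)$ of them, put $\chi(\mathsf v)=2\mathsf h(\mathsf v)-2+k(\mathsf v)$. Then $\sum_{\mathsf v}\chi(\mathsf v)=\chi$. The vertex is \emph{stable} if $\chi(\mathsf v)>0$. Otherwise it is a \emph{leaf}: it has genus $0$, one mark and one half-edge, $\chi(\mathsf v)=0$, and its neighbor is stable.

\subsection{Disks and cylinders}
Let $R_{l,l'}\geq0$ be the weight of the unrooted rings of triangles crossed by one loop, with sides of lengths $l$ and $l'$. By \cite{BBG},
$$
\mathbf R(x,y)=\sum_{l,l'\geq0}R_{l,l'}x^ly^{l'}=-n\ln\big(1-\alpha h(x+y)-(1-\alpha^2)h^2xy\big).
$$
Put
\begin{equation}\label{X}
\gamma_*=\frac1{(1+\alpha)h},\qquad X(x)=\frac{1-(1+\alpha)hx}{1+(1-\alpha)hx}.
\end{equation}
The argument of the logarithm is $\frac12(X(x)+X(y))(1+(1-\alpha)hx)(1+(1-\alpha)hy)$. It vanishes at $x=\varsigma(y)$, where $\varsigma$ is the involution defined by $X\circ\varsigma=-X$. As $R_{l,l'}\geq0$, the series converges for $|x|,|y|<\gamma_*$, and
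\begin{equation}\label{Rbound}
|\partial_y\mathbf R(x,y)|\lesssim(2\gamma_*-|x|-|y|)^{-1}.
\end{equation}

Given $S$ and $r$, the map $x=S+r(z+z^{-1})$ sends $\{|z|>1\}$ onto the complement of the segment $\gamma=[\gamma_-,\gamma_+]$, where $\gamma_\pm=S\pm2r$. Let $\sigma=r(z-z^{-1})$, so that $\sigma^2=(x-\gamma_+)(x-\gamma_-)$. For $f$ holomorphic near $\gamma$, write $f=f_0+\sum_{m\geq1}f_m(z^m+z^{-m})$. Then $f_0=\nu(f)$, where $\nu$ is the arcsine law on $\gamma$. We set
$$
f^-=\sum_{m\geq1}f_mz^{-m},\qquad\langle f,\tilde f\rangle=\sum_{m\geq1}mf_m\tilde f_m,\qquad\cD f(x)=\int\frac{f(x)-f(y)}{x-y}\,\nu(\dd y).
$$
The following identity is immediate for $f=z^m+z^{-m}$, hence holds in general:
\begin{equation}\label{D}
\sigma\,\cD f=f^-(1/z)-f^-(z)=f-\nu(f)-2f^- .
\end{equation}

Let $F_\ell$ be the generating series of planar configurations with one boundary of perimeter $\ell$, with $F_0=u$. A \emph{usual map} is a map without loops, with weight $u$ per vertex and $G_l$ per inner face of degree $l$, where
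\begin{equation}\label{U}
U(x)=\sum_{l\geq1}G_lx^{l-1}=gx^2+\partial_x\sum_{l,l'}R_{l,l'}x^lF_{l'} .
\end{equation}
Throughout the paper we use
$$
\theta=\tfrac c2\in[\tfrac12,1),\qquad\beta=2-\mathfrak db\in(\tfrac32,\tfrac52),\qquad\text{so that}\quad\tfrac1\theta=\beta-b .
$$

\begin{theorem}\label{planar}\leavevmode
\begin{itemize}
\item[(a)] \cite{BBG} $F_\ell$ is also the generating series of usual disks of perimeter $\ell$.
\item[(b)] \cite[Chapter 3]{Eynard}, \cite{BGM} Let $S$ and $r$ be the series in $t=\sqrt u$ defined by $S=\nu(U)$ and $r^2=u+rU_1$, with $r\sim t$. Then $\mathbf F(x)=\sum_\ell F_\ell x^{-\ell-1}$ equals $(x-U)^-$. Usual pointed disks of perimeter $\ell$ are counted by $u\,\nu(x^\ell)$, and usual cylinders of perimeters $\ell,\ell'$ by $\langle x^\ell,x^{\ell'}\rangle$.
\item[(c)] \cite{BBG,BBD} At a non-generic critical point, $S$, $r$ and $F_\ell$ converge for $0<u<1$, and there is $\delta_*>0$ such that
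\begin{equation}\label{crit}
\delta:=\gamma_*-\gamma_+\sim\delta_*(1-u)^\theta,\qquad u\uparrow1 .
\end{equation}
\end{itemize}
\end{theorem}

In \cite{BBD}, \eqref{crit} is written $q\dsim(1-u)^c$, where $q=e^{-2W}\dsim\delta^2$ in the notation of Section~\ref{diag}. We do not rederive the phase diagram, parts of which rest on numerical evidence in \cite{BBG}, as \cite{BBD} points out. It is an input of \cite{BGF} as well, and (c) is all that we use of it.

Call a power series \emph{positive} if its coefficients are nonnegative. The series $G_l$, $S$ and $r=t(1-U_1/r)^{-1/2}$ are positive in $t$. We have $G_3\neq0$ and
\begin{equation}\label{first}
S=(2g+n\alpha h)u+\cdots,\qquad r^2=u+\big(n\alpha^2h^2+2g(2g+n\alpha h)\big)u^2+\cdots .
\end{equation}
A star denotes a limit as $u\uparrow1$. Since $S_*>0$, the endpoint $\gamma_-$ stays away from $\pm\gamma_*$. Finally, put $M=1-\cD U$. Then \eqref{D} gives $2\mathbf F=x-U-\sigma M$.

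\subsection{Topological recursion for usual maps}
Let $\zeta=\frac{z-1}{z+1}$ and $\zeta_\pm=\zeta^{\pm1}$, so that $\zeta^2=\frac{x-\gamma_+}{x-\gamma_-}$. A \emph{label} is an odd integer $a$, of either sign. Define
$$
\omega_a=-\dd(\zeta^{-a}),\qquad\Phi_a(f)=\frac1{2\ii\pi}\oint_\gamma f\,\omega_a=\sum_{m\geq1}m\,c_{a,m}f_m,
$$
where $\zeta^{-a}=1+\sum_{m\geq1}c_{a,m}z^{-m}$. For $a>0$ we have $0<c_{a,m}\dsim m^{a-1}$ and $c_{-a,m}=(-1)^mc_{a,m}$. Also, only the part $f^-(1/z)$ of $f$ contributes to the integral, through a residue at $\zeta=0$. So \eqref{D} gives
\begin{equation}\label{Phi}
\Phi_a(f)=\tfrac a2\,[\zeta^a]\,\sigma\cD f\qquad(a>0).
\end{equation}
We expand near the two endpoints:
\begin{equation}\label{kappa}
\frac1{\sigma M\,\dd x}=\sum_{j\geq0}\kappa_j^\pm\,\frac{\zeta_\pm^{2j-2}}{\dd\zeta_\pm},\qquad\text{where}\quad\sum_{j\geq0}\kappa_j^\pm y^j=\frac{(1-y)^3}{32r^2\,M\big(\gamma_\pm\pm\frac{4ry}{1-y}\big)} .
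\end{equation}
Let $\omega_{\mathsf h,k}$ be the generating series of usual maps of genus $\mathsf h$ with $k$ boundaries, where a boundary of perimeter $\ell_i$ has weight $x_i^{-\ell_i-1}\dd x_i$. In the coordinate $\zeta$, the topological recursion reads as follows.

\begin{theorem}[{\cite[Chapter 3]{Eynard}, \cite[Theorem 5.1]{EO}}]\label{TR}
Let $2\mathsf h-2+k>0$. Then $\omega_{\mathsf h,k}$ is a finite sum $\sum_{\mathbf a}\cC_{\mathsf h,k}[\mathbf a]\prod_i\omega_{a_i}(\zeta_i)$. With $I=\{2,\dots,k\}$, the form $\omega_{\mathsf h,k}(\zeta,\zeta_I)$ is the sum of the polar parts at $\zeta_+=0$ and $\zeta_-=0$ of
\begin{equation}\label{rec}
\frac1{\sigma M\,\dd x}\Big(\omega_{\mathsf h-1,k+1}(\zeta,\zeta,\zeta_I)+\sum_{\substack{\mathsf h'+\mathsf h''=\mathsf h\\I'\sqcup I''=I}}^{\rm no\ disks}\omega_{\mathsf h',1+|I'|}(\zeta,\zeta_{I'})\,\omega_{\mathsf h'',1+|I''|}(\zeta,\zeta_{I''})\Big).
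\end{equation}
In this formula $\omega_{0,2}(\zeta,\zeta)$ stands for $(\dd\zeta_\pm)^2/4\zeta_\pm^2$, and $\omega_{0,2}(\zeta,\zeta_i)$ for $\sum_{a>0}\zeta_\pm^{a-1}\dd\zeta_\pm\,\omega_{\pm a}(\zeta_i)$.

If some of the $k$ boundaries, but not all, are replaced by distinct marked points, then the corresponding factors $\omega_{a_i}(\zeta_i)$ are replaced by $-u\int_{-1}^1\omega_{a_i}=2u$.
\end{theorem}

\subsection{Fixed nesting graph}
Gluing a ring to a usual cylinder defines the operator
\begin{equation}\label{T}
\cT f(y)=\langle\mathbf R(y,\cdot),f\rangle=n\,f^-(\varsigma(y)).
\end{equation}
The second equality holds because $\mathbf R(y,x)+n\ln(\varsigma(y)-x)$ does not depend on $x$, and the $m$-th coefficient of $x\mapsto-\ln(x'-x)$ is $z(x')^{-m}/m$. We also put
$$
f^a(y)=\Phi_a(\mathbf R(y,\cdot)),\qquad f^\bullet(y)=\nu(\mathbf R(y,\cdot)),\qquad\Psi=\sum_{P\geq0}\cT^Pf^\bullet .
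$$

\begin{proposition}\label{glue}
Suppose that there are $k_\bullet$ marked points. The generating series of configurations with nesting graph $\Gamma$ and arm lengths $\mathbf P$ is the finite sum
\begin{equation}\label{sum}
\sF_{\Gamma,\mathbf P}=\frac{u^{k_\bullet}}{|{\rm Aut}\,\Gamma|}\sum_{\mathbf a}\ \prod_{\mathsf v\ {\rm stable}}\cC_{\mathsf h(\mathsf v),k(\mathsf v)}[\mathbf a(\mathsf v)]\ \prod\cE ,
\end{equation}
where $\mathbf a$ assigns a label to every slot of every stable vertex. There is one \emph{line factor} $\cE$ for each mark of a stable vertex and one for each arm:
$$
\begin{array}{ll}
\Phi_a(x^L)&\text{for a boundary of perimeter $L$ on a stable vertex,}\\
2&\text{for a point on a stable vertex,}\\
\Phi_a(\cT^Px^L)&\text{for an arm ending at a leaf with a boundary of perimeter $L$,}\\
\Phi_a(\cT^{P-1}f^\bullet)&\text{for an arm ending at a leaf with a point,}\\
\Phi_{a'}(\cT^{P-1}f^a)&\text{for an arm joining two slots with labels $a$ and $a'$.}
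\end{array}
$$
The series $\sF_\Gamma$ is obtained by summing each arm factor over $P\geq1$.
\end{proposition}

\begin{proof}
Remove the rings of the separating loops. Replace each outermost non-separating loop, together with the disk that it bounds, by a face. By \eqref{U} every piece becomes a usual map. Conversely, a ring is glued between two rooted boundaries of perimeters $l$ and $l'$ with weight $R_{l,l'}$. By Theorem~\ref{TR}, a stable piece depends on each of its perimeters $l$ through a factor $\Phi_a(x^l)$. The other pieces are cylinders and pointed disks, which are given by Theorem~\ref{planar}(b). Summing over the lengths of the sides of the rings gives the list.
\end{proof}

This is an identity of formal series in $t$. We shall see that all its factors are holomorphic for $0<|t|<1$, so it holds there too. Each line factor $\cE$ is a power series in $S$ and $r$ alone. It is dominated coefficientwise by the positive series $\cE^+$ obtained when every label $a$ is replaced by $|a|$.

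\section{Critical behavior of the arms}\label{S3}

In Sections~\ref{S3} and \ref{S4}, $u$ is real and tends to $1$ from below.

\subsection{Diagonalization}\label{diag}
The map $X$ sends $\gamma$ to a segment $[A,B]$, with $A\dsim\delta$ and $B\to B_*\in(0,\infty)$. Consider the Jacobi function ${\rm dn}$ with complementary modulus $A/B$ and quarter periods $\mathsf K,\mathsf K'$. Define $x(w)$ and $W$ by
$$
X(x(w))=\frac A{{\rm dn}(2\mathsf K'w/\pi)},\qquad W=\frac{\pi\mathsf K}{2\mathsf K'} .
$$
The function $x(w)$ is even and $2W$-periodic, and $x(w+\ii\pi)=\varsigma(x(w))$. It maps $[0,W]$ onto $\gamma$, and the cylinder $\{0<{\rm Im}\,w<\pi\}/2W\mathbb Z$ conformally onto the complement of $\gamma\cup\varsigma(\gamma)$. As $\delta\to0$, we have $\mathsf K'=\frac\pi2+O(\delta^2)$, $e^{-W}\sim A/4B\dsim\delta$ and ${\rm dn}\to1/\cosh$. For real $v$ we also have ${\rm dn}(v)\geq1/\cosh v$ and ${\rm dn}(v)\,{\rm dn}(\mathsf K-v)=A/B$. Therefore
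\begin{equation}\label{xw}
\frac{\gamma_*-x(w)}\delta\to\cosh w,\qquad\gamma_*-|x(w)|\asymp\delta e^{|w|}\quad(-W\le w\le W),
\end{equation}
where the limit is locally uniform. For fixed real $v$, the point $x(W-v)$ has a limit in $(-\gamma_*,\gamma_*)$.

For $s\in\frac\pi W\mathbb Z$, the function $e_s=\cos(sw)$ is a holomorphic function of $x$ outside $\varsigma(\gamma)$. Any $f$ holomorphic near $\gamma$ has a Fourier series $f=\frac1{2W}\sum_s\hat f(s)e_s$, with $\hat f(s)=\int_{-W}^Wf(x(w))\cos(sw)\,\dd w$, which converges uniformly near $\gamma$.

\begin{lemma}\label{eigen}
Let $\lambda(s)=\frac n{2\cosh\pi s}$. Then
$$
\cT e_s=\lambda(s)e_s+{\rm const},\qquad\sigma\cD e_s=-\ii\tanh(\pi s)\sin(sw),\qquad\langle e_s,f\rangle=\frac{s\tanh\pi s}{4\pi}\,\hat f(s).
$$
\end{lemma}

\begin{proof}
The function $e_s\circ\varsigma=\cos s(w-\ii\pi)$ is holomorphic outside $\gamma$. The sum of its two boundary values on $\gamma$, taken at $w$ and $-w$, is $2\cosh(\pi s)e_s$. Hence
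$$
e_s^-=\frac{\cos s(w-\ii\pi)}{2\cosh\pi s}+{\rm const}.
$$
Insert this in \eqref{T}, in \eqref{D}, and in $\langle e_s,f\rangle=\frac1{2\ii\pi}\int_{-W}^Wf\,\dd e_s^-$.
\end{proof}

Note that $\cT$, $\cD$ and $\Phi_a$ vanish on constants. Let $a>0$. By \eqref{Phi},
$$
\delta^{a/2}\Phi_a(e_s)=s\tanh(\pi s)\,Q_a(s),\qquad Q_a(s)=\tfrac a2\,\delta^{a/2}\,[\zeta^a]\,\frac{\sin sw}{\ii s},
$$
and $Q_a$ is an even polynomial of degree $a-1$. By \eqref{xw}, $\zeta/\sqrt\delta\to-\ii\sinh(w/2)/\sqrt{2r_*}$. The Taylor series of $y\mapsto\sinh(2s\arcsin y)$ then shows that $Q_a$ converges to
$$
Q_a^*(s)=C\prod_{0<j<a,\ j\ {\rm odd}}(4s^2+j^2).
$$
This polynomial is positive on $\mathbb R$ and on $\ii(-\frac12,\frac12)$.

Let $(\cT_\Lambda,\Lambda)$ denote either $(\cT^P,\lambda^P)$ with $P\geq1$, or the sum of these pairs over $P\geq1$. In the latter case $\Lambda(s)=n/(2\cosh\pi s-n)$. Lemma~\ref{eigen} gives
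\begin{equation}\label{leg}
\delta^{a/2}\Phi_a(\cT_\Lambda f)=\frac1{2W}\sum_s\Lambda(s)\,s\tanh(\pi s)\,Q_a(s)\,\hat f(s)=\int_{\mathbb R}f(x(w))\,\mathsf k(w)\,\dd w,
\end{equation}
where
\begin{equation}\label{kernel}
\mathsf k(w)=\frac1{2\pi}\int_{\mathbb R}\Lambda(s)\,s\tanh(\pi s)\,Q_a(s)\,e^{\ii sw}\,\dd s
\end{equation}
is even and has integral $0$. The symmetry of $\mathbf R$ gives $\langle e_s,f^a\rangle=\Phi_a(\cT e_s)$. So the Fourier coefficient of $f^a$ at $s\neq0$ is $4\pi\lambda(s)\delta^{-a/2}Q_a(s)$, and the factor $\cE$ of an arm joining two slots satisfies
\begin{equation}\label{edge}
\delta^{(a+a')/2}\,\cE=\frac{2\pi}W\sum_s\Lambda(s)\,s\tanh(\pi s)\,Q_a(s)\,Q_{a'}(s).
\end{equation}

\subsection{Microscopic marks}
Let $f$ be $x^\ell$, with $\ell\geq1$ fixed, or $f^\bullet$. It is a positive non-constant series in $x$, and
\begin{equation}\label{holder}
|f'(x)|\lesssim(\gamma_*-|x|)^{-1/2}.
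\end{equation}
For $f^\bullet$ this follows by integrating \eqref{Rbound} against $\nu$. Put $\check f(w)=f(\gamma_+)-f(x(w))\geq0$. By \eqref{xw} and \eqref{holder}, $\check f(W-v)\lesssim e^{-|v|/2}$ for $|v|\le W$. For fixed $v$, $\check f(W-v)$ has a positive limit. Periodicity gives, for $0<\eta<\frac12$,
\begin{equation}\label{I}
\int_{\mathbb R}\check f(w)\,e^{-\eta|w|}\,\dd w=\frac{2e^{-\eta W}}{1-e^{-2\eta W}}\int_{-W}^W\check f(W-v)\,e^{\eta v}\,\dd v .
\end{equation}
The last integral has a finite positive limit, uniformly for $\eta$ in compact subsets of $[0,\frac12)$.

\subsection{The line factors}

\begin{proposition}\label{lines}
Take positive labels, and sum the arm factors over $P\geq1$.
\begin{itemize}
\item[(i)] An arm joining two slots has a factor $\cE\dsim\delta^{-(a+a')/2}$.
\item[(ii)] An arm of $E^{\rm S}$ has a factor $\cE\dsim\delta^{b-a/2}$. Moreover $\delta^{-b}\sigma\cD\Psi\to-\ii C\sinh(bw)$, uniformly for complex $|w|\le1$.
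\item[(iii)] A boundary of perimeter $L$, on a stable vertex or on a leaf, has a factor $\cE\lesssim\gamma_*^L\delta^{-a/2}$, uniformly in $L$. If $L\delta/\gamma_*\to\mu\in(0,\infty)$, then $\gamma_*^{-L}\delta^{a/2}\cE$ has a limit $\phi_a(\mu)$, and $\ln\phi_a(\mu)\sim-\mu$ as $\mu\to\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The right-hand side of \eqref{edge} is a Riemann sum. It converges to the integral of a function which is positive for $s\neq0$.

(ii) In the strip $|{\rm Im}\,s|<\frac12$, the integrand of \eqref{kernel} has poles only at $\pm\ii b$. Fix $b'\in(b,\frac12)$ and move the contour to ${\rm Im}\,s=b'$. Uniformly in $\delta$, we obtain
\begin{equation}\label{tail}
\mathsf k(w)=-\tfrac b\pi\,Q_a(\ii b)\,e^{-b|w|}+O(e^{-b'|w|}).
\end{equation}
As $\int\mathsf k=0$, we may replace $f$ by $-\check f$ in \eqref{leg}. Then \eqref{I} gives $\delta^{a/2}\Phi_a(\cT_\Lambda f)\dsim e^{-bW}\dsim\delta^b$. The same computation applies when $Q_a(s)$ is replaced by $\sin(sw_0)/\ii s$ with $|w_0|\le1$. It shows that $\delta^{-b}\sigma\cD\cT_\Lambda f$, evaluated at $w_0$, tends uniformly to $-\ii C\sinh(bw_0)$.

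For a point, and for $\Psi$, there remains the term $f^\bullet$, on which $\cT$ does not act. By \eqref{holder}, for all $|x|<\gamma_*$,
$$
|\cD f^\bullet(x)|\lesssim\int(\gamma_*-|y|)^{-1/2}\,\nu(\dd y)\lesssim\ln(1/\delta).
$$
So $\sigma\cD f^\bullet=O(\delta^{1/2}\ln(1/\delta))=o(\delta^b)$ for $|w|\le1$. By \eqref{Phi} and Cauchy's estimate, $\Phi_a(f^\bullet)=o(\delta^{b-a/2})$.

(iii) For a leaf, apply \eqref{leg} to $f=(x/\gamma_*)^L$. This function is bounded by $1$ on $\gamma$ and tends to $e^{-\mu\cosh w}$. By \eqref{tail} we get the bound, and the limit is $\phi_a(\mu)=\int e^{-\mu\cosh w}\,\mathsf k_*(w)\,\dd w$. As $\mathsf k_*(0)>0$ by \eqref{kernel}, we have $\phi_a(\mu)\dsim\mu^{-1/2}e^{-\mu}$ for large $\mu$.

For a stable vertex, note that $\gamma_+^{-L}(x^L)_m$ is the probability that a symmetric walk with steps $0,\pm1$ is at $m$ at time $L$. Since $mc_{a,m}\dsim m^a$, the convergence of moments in the central limit theorem gives $\Phi_a(x^L)\dsim\gamma_+^LL^{a/2}$ as $L\to\infty$. The bound follows, and $\phi_a(\mu)=C\mu^{a/2}e^{-\mu}$.
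\end{proof}

\section{Critical behavior of the vertices}\label{S4}

\subsection{The disk}
In a pointed disk, either no loop separates the point from the boundary, or there is an outermost one. Hence $\sum_{l,l'}R_{l,l'}x^l\partial_uF_{l'}=\Psi(x)$ and $\partial_uF_\ell=\nu(x^\ell)+\langle x^\ell,\Psi\rangle$. Thus $\partial_uU=\partial_x\Psi$. Since $\sum_\ell(x^\ell)_m\,x^{-\ell-1}=z^{-m}/\sigma$, we also get $\partial_u\mathbf F=1/\sigma-\partial_x\Psi^-$. Inserting $2\mathbf F=x-U-\sigma M$ and \eqref{D}, we find at fixed $x$
\begin{equation}\label{du}
-\partial_u(\sigma M)=\frac2\sigma+\partial_x(\sigma\cD\Psi).
\end{equation}
Multiplying by $\sigma$ and setting $x=\gamma_\pm$ gives
\begin{equation}\label{string}
M(\gamma_\pm)\,\partial_u\gamma_\pm=\pm\frac1r+\cD\Psi(\gamma_\pm).
\end{equation}

\begin{lemma}\label{disk}
Uniformly for $0\le w\le\frac12$,
$$
M(\gamma_*-\delta\cosh w)\sim C\,\delta^{\beta-3/2}\,\frac{\sinh(\beta-1)w}{\sinh(w/2)} .
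$$
\end{lemma}

\begin{proof}
The point $x=\gamma_*-\delta\cosh w$ lies on $\gamma$, where $\sigma=\pm\ii|\sigma|$ and $|\sigma|\dsim\delta^{1/2}\sinh(w/2)$. The limit in Proposition~\ref{lines}(ii) is a uniform limit of holomorphic functions, so it can be differentiated. As $b<\frac12$, the term $2/\sigma$ in \eqref{du} is negligible. Therefore, uniformly for $0<w\le\frac12$,
$$
\partial_u(|\sigma|M)\sim C\,\delta^{b-1}\,\frac{\cosh bw}{\sinh w} .
$$
Since $\gamma_+$ is convex in $t$, we may also differentiate \eqref{crit}, and $\dd u\sim C\delta^{\beta-b-1}|\dd\delta|$. Now fix $x=\gamma_*-\xi$, and integrate in $u$ from the value at which $\gamma_+=x$ and $\sigma$ vanishes. Along the way $\delta=\xi/\cosh w'$ with $0<w'<w$. We obtain
$$
|\sigma|M\sim C\,\xi^{\beta-1}\int_0^w\frac{\cosh bw'}{\cosh^\beta w'}\,\dd w'=\frac C{\beta-1}\,\delta^{\beta-1}\sinh(\beta-1)w .
$$
The equality holds because $|\beta-2|=b$. The case $w=0$ follows by continuity.
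\end{proof}

In particular $M(\gamma_+)\dsim\delta^{\beta-3/2}\to0$. Now $1-M=\cD U$ is a positive series in $x$ and $u$, and it depends on $x$ because $G_3\neq0$. By monotone convergence it equals $1$ at $(x,u)=(\gamma_*,1)$. Hence
\begin{equation}\label{ReM}
|1-M|<1,\quad\text{and so}\quad{\rm Re}\,M>0,\qquad\text{for all complex }|x|<\gamma_*,\ |u|\le1 .
\end{equation}
We shall use Carath\'eodory's inequality: if $\varphi$ has positive real part in the unit disk, then its Taylor coefficients are bounded by $2|\varphi(0)|$.

\begin{lemma}\label{moments}
For every $j\geq0$, we have $\kappa_j^+\dsim\delta^{3/2-\beta-j}$ and $\kappa_j^-=O(1)$. Moreover $S_*-S\sim\delta/2$ and $r_*-r\sim\delta/4$.
\end{lemma}

\begin{proof}
By \eqref{ReM} and Carath\'eodory's inequality, the functions $\xi\mapsto M(\gamma_++\delta\xi)/M(\gamma_+)$ are locally bounded in $|\xi|<1$. By Lemma~\ref{disk} and Vitali's theorem, they converge to the function $\varphi$ given by
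$$
\varphi(1-\cosh w)=\frac{\sinh(\beta-1)w}{2(\beta-1)\sinh(w/2)} .
$$
The Taylor coefficients of $1-\varphi$ are nonnegative, because $\cD U$ is positive. The linear one is $\frac13((\beta-1)^2-\frac14)>0$. So all the coefficients of $1/\varphi$ are strictly positive, and \eqref{kappa} gives the claim for $\kappa_j^+$.

By \eqref{ReM}, $1/M$ is bounded near $\gamma_-^*$, which gives the claim for $\kappa_j^-$. Finally, \eqref{string} and the positivity of $\cD\Psi$ imply $|\partial_u\gamma_-|\le\partial_u\gamma_+\,M(\gamma_+)/M(\gamma_-)=o(\partial_u\gamma_+)$. Hence $\gamma_-^*-\gamma_-=o(\delta)$.
\end{proof}

\subsection{Higher topologies}

\begin{lemma}\label{count}
Let $\chi'=2\mathsf h-2+k>0$. Then $\cC_{\mathsf h,k}[\mathbf a]$ is a fixed linear combination of monomials $\kappa_{j_1}^\pm\cdots\kappa_{j_{\chi'}}^\pm$ such that
\begin{equation}\label{degree}
\sum_i|a_i|+2(j_1+\dots+j_{\chi'})\le3\chi' .
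\end{equation}
The monomials without any $\kappa^-$ occur only if all the $a_i$ are positive. They have positive coefficients and give equality in \eqref{degree}. At least one occurs for $\mathbf a=(1,\dots,1)$.
\end{lemma}

\begin{proof}
We argue by induction on $\chi'$. Near $\zeta_\pm=0$, each term in the bracket of \eqref{rec} is a multiple of $\zeta_\pm^{-N-2}(\dd\zeta_\pm)^2$. Here a factor $\omega_{a'}(\zeta)$ contributes $\pm a'\le|a'|$ to $N$, a factor $\omega_{0,2}(\zeta,\zeta_i)$ contributes $-|a_i|$, and $N=0$ for $\omega_{0,2}(\zeta,\zeta)$. Multiplication by $\kappa_j^\pm\zeta_\pm^{2j-2}/\dd\zeta_\pm$ produces a label $a_1$ of sign $\pm$ with $|a_1|+2j=N+3$. So each step adds $1$ to $\chi'$, one factor to the monomial, and at most $3$ to the left-hand side of \eqref{degree}.

If only the pole $\zeta_+=0$ is ever used, then all labels and all numerical factors are positive, and each step adds exactly $3$. If all previous labels equal $1$, then $N\in\{-2,0,2\}$, and $j=1+N/2$ gives $a_1=1$.
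\end{proof}

Combining this with Lemma~\ref{moments} and $\beta>\frac32$, we conclude that
\begin{equation}\label{vertex}
\delta^{\beta\chi'-\frac12\sum_i|a_i|}\ \cC_{\mathsf h,k}[\mathbf a]\longrightarrow\cC^*_{\mathsf h,k}[\mathbf a]\in[0,\infty).
\end{equation}
The limit is zero if some label is negative, and is not zero for $\mathbf a=(1,\dots,1)$.

\section{Bounds in the unit disk}\label{S5}

\begin{lemma}\label{pgf}
Let $\varphi(t)=\sum_j\varphi_jt^j$ be a positive series with two consecutive non-zero coefficients. Suppose that $\varphi(1)-\varphi(t)\dsim(1-t)^\vartheta$ as $t\uparrow1$, with $0<\vartheta<1$. Then $\varphi(1)-|\varphi(t)|\gtrsim|1-t|^\vartheta$ for complex $|t|\le1$.
\end{lemma}

\begin{proof}
We have $|\varphi(t)|<\varphi(1)$ for $t\neq1$, so we may assume that $t$ is close to $1$. Karamata's Tauberian theorem \cite[XIII.5]{Feller} gives $\sum_{j>N}\varphi_j\dsim N^{-\vartheta}$. Hence $\sum_{N<j\le2N}\varphi_j\gtrsim N^{-\vartheta}$. Take $N=1/|\ln t|$, and fix $i$ with $\varphi_i>0$. For $N<j\le2N$, the number $i\ln\bar t+j\ln t$ has nonpositive real part and modulus in $[\frac12,3]$. So $1-{\rm Re}(\bar t^{\,i}t^j)\gtrsim1$. Keeping only these terms in
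$$
\varphi(1)^2-|\varphi(t)|^2=\sum_{i,j}\varphi_i\varphi_j\big(1-{\rm Re}(\bar t^{\,i}t^j)\big)
$$
proves the claim.
\end{proof}

Let now $u$ be complex with $\frac12\le|u|<1$, and put $\Delta=|1-u|^\theta$. Lemma~\ref{pgf} applies to $S$ and $r^2$, as series in $u$, and to $1-M(\gamma_+)$, as a series in $t$. The asymptotics come from Section~\ref{S4}. The consecutive coefficients come from \eqref{first}, since $S$ dominates $2G_3r^2$ and $1-M(\gamma_+)$ dominates $2G_3(S+r)$. Changing $t$ to $-t$ exchanges $\gamma_+$ and $\gamma_-$. So, for a small constant $\varepsilon>0$ and the real point $u'=1-\varepsilon|1-u|$,
\begin{equation}\label{major}
|S(u)|+\varepsilon\Delta\le S(u'),\qquad|r(u)|+\varepsilon\Delta\le r(u'),\qquad|M(\gamma_\pm)|\gtrsim\Delta^{\beta-3/2}.
\end{equation}
Note that $\delta(u')\asymp\Delta$. Also $|r|\geq\frac12$, because $r^2(1-U_1/r)=u$ and $|U_1/r|\le1$.

\begin{proposition}\label{bounds}
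Uniformly in $u$, in the perimeters and in the arm lengths,
$$
|\cE(u)|+|1-u|\,|\partial_u\cE(u)|\lesssim\cE^+(u'),\qquad|\kappa_j^\pm|+|1-u|\,|\partial_u\kappa_j^\pm|\lesssim\Delta^{3/2-\beta-j}.
$$
\end{proposition}

\begin{proof}
The series $\cD\Psi(x)$ is positive in $x$, $S$ and $r$. By \eqref{major} and Proposition~\ref{lines}(ii), it is $O(\Delta^{b-1/2})$ for $|x-\gamma_\pm|\le\varepsilon\Delta$. So \eqref{string} gives
$$
|\partial_uS|+|\partial_ur|\lesssim\Delta^{b+1-\beta}=\frac\Delta{|1-u|} .
$$
As a function of $(S,r)$, $\cE$ is bounded by $\cE^+(u')$ on the polydisk of radius $\varepsilon\Delta$ around $(S(u),r(u))$. Cauchy's estimate and the chain rule give the first bound.

The disks $|x-\gamma_\pm|<\varepsilon\Delta$ lie in $|x|<\gamma_*$, where $M$ and $1/M$ have positive real part. By Carath\'eodory's inequality, $|1/M|\lesssim\Delta^{3/2-\beta}$ and $|\partial_xM/M|\lesssim1/\Delta$ on the disks of half this radius. Dividing \eqref{du} by $\sigma M$ gives
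$$
\frac{\partial_uM}M=\frac{\partial_u\gamma_+}{2(x-\gamma_+)}+\frac{\partial_u\gamma_-}{2(x-\gamma_-)}-\frac{2+\sigma\partial_x(\sigma\cD\Psi)}{\sigma^2M} .
$$
On the boundary of the smaller disks, $|\sigma^2|\asymp\Delta$ and the last numerator is $O(\Delta^{b-1/2})$. So $|\partial_uM/M|\lesssim1/|1-u|$ there, and also inside by the maximum principle. The second bound now follows from Cauchy's formula for \eqref{kappa}, on a circle $|y|\asymp\Delta$.
\end{proof}

\section{Large volume asymptotics}\label{S6}

\subsection{Extraction of coefficients}

\begin{lemma}\label{transfer}
Let $H_V(u)$ be positive series which converge for $|u|<1$. Assume that:
\begin{itemize}
\item[(a)] for every $\tau>0$, $H_V(e^{-\tau/V})$ has a limit $\Theta(\tau)$ as $V\to\infty$;
\item[(b)] for some $\rho>0$, $|\partial_\tau H_V(e^{-\tau/V})|\lesssim|\tau|^{-1-\rho}$ when ${\rm Re}\,\tau=1$ and $|{\rm Im}\,\tau|\le\pi V$;
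\item[(c)] $\Theta$ is a finite non-empty sum of terms $\tau^{-\rho_j}\Theta_j(\tau)$, where $\rho_j>0$, $\Theta_j$ is completely monotone, and $\ln\Theta_j(\tau)=o(\tau)$ as $\tau\to\infty$.
\end{itemize}
Then $[u^V]H_V\dsim V^{-1}$.
\end{lemma}

\begin{proof}
By positivity and (a), $H_V(e^{-\tau/V})$ is locally bounded in ${\rm Re}\,\tau>0$. By Vitali's theorem it converges there, and so does its derivative. With $\tau=1+\ii y$, Cauchy's formula and dominated convergence give
$$
V\,[u^V]H_V=-\frac1{2\pi}\int_{-\pi V}^{\pi V}\partial_\tau H_V(e^{-\tau/V})\,e^\tau\,\dd y\ \longrightarrow\ -\frac1{2\pi}\int_{\mathbb R}\Theta'(\tau)\,e^\tau\,\dd y .
$$
By Bernstein's theorem, $\Theta_j$ is the Laplace transform of a measure $\mathfrak m_j\geq0$. So $\Theta$ is the Laplace transform of
$$
\psi(v)=\sum_j\int_{[0,v)}\frac{(v-v')^{\rho_j-1}}{\Gamma(\rho_j)}\,\mathfrak m_j(\dd v').
$$
As $\Theta'$ is integrable on ${\rm Re}\,\tau=1$, Fourier inversion shows that $v\psi(v)$ has a continuous version, whose value at $v=1$ is the limit above. Finally $\mathfrak m_j([0,\frac12])>0$, for otherwise $\Theta_j(\tau)=O(e^{-\tau/2})$. So $\psi$ is bounded below by a positive constant near $v=1$.
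\end{proof}

\subsection{Relative amplitude of nesting graphs}\label{amplitude}

\begin{proof}[Proof of Theorem~\ref{main1}]
Divide \eqref{sum} by $\gamma_*^{|\mathbf L|}$. For each slot of label $a$, move a factor $\delta^{|a|/2}$ from the vertex to the line attached to this slot. By \eqref{vertex} and Proposition~\ref{lines}, the orders of magnitude become:
$$
\begin{array}{ll}
\delta^{-\beta\chi(\mathsf v)}&\text{for a stable vertex,}\\
1&\text{for an arm of $E'$, or a macroscopic boundary on a stable vertex,}\\
\delta^b&\text{for an arm of $E^{\rm S}$,}\\
\delta^{|a|/2}\lesssim\delta^{1/2}&\text{for a microscopic mark on a stable vertex.}
\end{array}
$$
So every term is $O(\delta^{-\varkappa})$, with
$$
\varkappa=\beta\chi-\tfrac12k_{\rm S}+\big(\tfrac12-b\big)k_{\rm S}^{(0,2)} .
$$
Since $k\le3\chi$, we have $\varkappa\geq(\beta-\frac32)\chi>0$. The exponent in the theorem is $-1+\theta\varkappa$. It is therefore enough to apply Lemma~\ref{transfer} to $H_V=\gamma_*^{-|\mathbf L|}V^{-\theta\varkappa}\sF_\Gamma$.

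By Proposition~\ref{bounds} and \eqref{degree}, the same count holds for complex $u$, with $\Delta$ in place of $\delta$. A derivative costs a factor $|1-u|^{-1}$. Since $|1-e^{-\tau/V}|\asymp|\tau|/V$ on the contour, (b) holds with $\rho=\theta\varkappa$.

For $u=e^{-\tau/V}$ with $\tau>0$, we have $\delta\sim\delta_*(\tau/V)^\theta$. So every term of $H_V$ converges, which is (a). The limit of a term is zero if some label is negative, or if a microscopic mark on a stable vertex has a label other than $1$. Otherwise it is a nonnegative multiple of
$$
\tau^{-\rho'}\prod_{i\ {\rm macroscopic}}\tau^{-\theta a_i/2}\,\phi_{a_i}\big(\ell_i\delta_*\tau^\theta/\gamma_*\big).
$$
The multiple is positive when all labels equal $1$. The power $\tau^{-\rho'}$ collects the vertices and the remaining lines. The vertices grow like strictly negative powers of $\delta$, by \eqref{degree} and \eqref{vertex}, and those lines like nonpositive powers. So $\rho'>0$. Each factor of the product is a limit of positive series in $e^{-\tau/2V}$, hence is completely monotone. Its logarithm is $O(\tau^\theta)=o(\tau)$ by Proposition~\ref{lines}(iii). This is (c).
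\end{proof}

\subsection{Large deviations for arm lengths}
Passing to subsequences, it is enough to prove Theorem~\ref{main2} when every $p(\mathsf e)$, $\mathsf e\in E^{\rm S}$, has a limit in $(0,\infty]$. For such an arm, put
$$
\fb=\tfrac1\pi\operatorname{arccot}p,\qquad N_V=\lambda(\ii\fb)^P\,\fb^2\,P^{-1/2}.
$$
Then $\fb$ has a limit in $[0,\frac12)$, and
\begin{equation}\label{saddle}
\pi P\tan\pi\fb=\theta\ln V,\qquad\lambda(\ii\fb)^P\,V^{\theta(b-\fb)}=V^{-\frac c{2\pi}J(p)} .
\end{equation}
Moreover $P\fb^2\asymp\fb\ln V\to\infty$.

\begin{lemma}\label{fixedP}
Take positive labels, and let $u$ be real, close to $1$, with $1-u\gtrsim1/V$. Let $\bar\cE$ be the factor of an arm of length $P$, multiplied by $\delta^{a/2}$ for each of its labels $a$, and by $\gamma_*^{-L}$ if it ends at a macroscopic boundary.
\begin{itemize}
\item[(i)] For an arm of $E'$, $\bar\cE\lesssim(n/2)^PP^{-3/2}$. If $u=e^{-\tau/V}$, then $\bar\cE\sim C(n/2)^PP^{-3/2}$, times $\int_{\mathbb R}e^{-\mu\cosh w}\dd w$ if the arm ends at a boundary with $L\delta/\gamma_*\to\mu$.
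\item[(ii)] For an arm of $E^{\rm S}$, $\bar\cE\lesssim N_V\,\delta^\fb\ln(2+V(1-u))$. If $u=e^{-\tau/V}$, then $\bar\cE\sim CN_V\,\delta^\fb$.
\end{itemize}
The constants do not depend on $\tau$.
\end{lemma}

\begin{proof}
(i) Use the sums in \eqref{leg} and \eqref{edge} with $\Lambda=\lambda^P$, and set $s=s'/\sqrt P$. For $f=(x/\gamma_*)^L$ we have $L\delta\gtrsim1$, so \eqref{xw} shows that $\hat f$ is bounded. We get $(n/2)^PP^{-3/2}$ times a Riemann sum in $s'$, of mesh $\pi\sqrt P/W$. As $\cosh(\pi s)^P\geq\cosh\pi s'$, the summand is $O(s'^2e^{-|s'|})$. Such a sum is bounded, whatever the mesh.

If $u=e^{-\tau/V}$, the mesh tends to $0$, because $P=o(\ln^2V)$. The summand tends to $Cs'^2e^{-\pi^2s'^2/2}$. In the case of a boundary it is multiplied by $\lim\hat f(s)=\int e^{-\mu\cosh w}\dd w$.

(ii) We have $\bar\cE=-\int\check f\,\mathsf k$. Move the contour in \eqref{kernel} to ${\rm Im}\,s=\fb$. For real $s$,
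$$
|\lambda(s+\ii\fb)|\le\frac{\lambda(\ii\fb)}{\cosh\pi s},\qquad|(s+\ii\fb)\tanh\pi(s+\ii\fb)|\lesssim\fb^2+s^2 .
$$
As $P\fb^2\to\infty$, it follows that $|\mathsf k(w)|\lesssim N_Ve^{-\fb|w|}$. The bound now follows from \eqref{I} with $\eta=\fb$, since
$$
(1-e^{-2\fb W})^{-1}\lesssim1+\frac{\ln V}W\lesssim\ln(2+V(1-u)).
$$

Let $u=e^{-\tau/V}$, so that $W=\theta\ln V+O(1)$. Fix $v$, and put $w=W-v$ and $s=s'/\sqrt P$. By \eqref{saddle}, the linear term in the expansion of $P\ln\lambda(s+\ii\fb)$ cancels $\ii sw$ up to $o(1)$. Therefore
$$
\Big(\frac{\lambda(s+\ii\fb)}{\lambda(\ii\fb)}\Big)^Pe^{\ii sw}=\exp\Big(-\frac{\pi^2s'^2}{2\cos^2\pi\fb}+o(1)\Big).
$$
As $s=o(\fb)$, the rest of the integrand is equivalent to $-\fb\tan(\pi\fb)\,Q_a(\ii\fb)\sim-C\fb^2$. Thus $\mathsf k(W-v)\sim-CN_Ve^{-\fb(W-v)}$. We conclude by dominated convergence in $v$. The range $|w|>2W$ is negligible, because $\fb W\to\infty$.

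For a marked point, $P$ is replaced by $P-1$, which changes only the constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Repeat Section~\ref{amplitude}, with Lemma~\ref{fixedP} for the arms, and with
$$
H_V=\gamma_*^{-|\mathbf L|}\,V^{-\theta\varkappa}\,\sF_{\Gamma,\mathbf P}\Big/\Big(\prod_{\mathsf e\in E^{\rm S}}N_V\,V^{\theta(b-\fb)}\prod_{\mathsf e\in E'}(n/2)^PP^{-3/2}\Big).
$$
In the count, $\delta^b$ is replaced by $\delta^\fb$. So $\varkappa$ is replaced by
\begin{equation}\label{lower}
\varkappa+\sum_{\mathsf e\in E^{\rm S}}\big(b-\fb(\mathsf e)\big)\ \geq\ \big(\beta-\tfrac32\big)\chi\ >0 .
\end{equation}
The logarithms in Lemma~\ref{fixedP}(ii) are $O(\ln(2+|\tau|))$, so (b) holds with any $\rho<\theta(\beta-\frac32)\chi$. Conditions (a) and (c) hold as before. Lemma~\ref{transfer} gives $[u^V]H_V\dsim V^{-1}$. It remains to divide by the estimate of Theorem~\ref{main1}, and to use \eqref{saddle} together with $\fb^2P^{-1/2}\dsim p^{-5/2}(\ln V)^{-1/2}$.
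\end{proof}

\subsection{Addendum: coinciding marked points}\label{coincide}
In \cite{BGF}, marked points may coincide. We check that this changes neither theorem. Merging the points which coincide gives a configuration with distinct points and the same graph, with fewer marks.

Suppose first that $\chi$ is still positive after merging. Each merger lowers $\chi$ and $k_{\rm S}$ by $1$, and raises $k_{\rm S}^{(0,2)}$ by at most $1$. So it lowers $\varkappa$ by at least $\beta-1+b>0$, and these configurations are negligible in Theorem~\ref{main1}. In Theorem~\ref{main2}, a merger may also move an arm from $E'$ to $E^{\rm S}$. By \eqref{saddle}, $\fb$ minimizes $\eta\mapsto\lambda(\ii\eta)^PV^{-\theta\eta}$ on $[0,\frac12)$, so $\lambda(\ii\fb)^PV^{\theta(b-\fb)}\le(n/2)^PV^{\theta b}$. The merger thus still costs a factor $V^{-\theta(\beta-1)}$, up to logarithms.

Otherwise the result is a pointed disk with $P\geq0$ separating loops, which is counted by $u\,\nu(\cT^Px^L)$. For real $f$, the real part of $2f^-+\nu(f)$ is the harmonic extension of $f|_\gamma$. By \eqref{T} and the maximum principle, the supremum norm and the oscillation of $\cT f$ on $\gamma$ are at most $n/2$ times the oscillation of $f$. So $\nu(\cT^Px^L)\le2(n/2)^P\gamma_*^L$. This is a positive series in $S$ and $r$, so the proof of Proposition~\ref{bounds} applies to it. Cauchy's formula on $|u|=e^{-1/V}$ then bounds its coefficient of $u^V$ by $C(n/2)^P\gamma_*^LV^{-1}\ln V$. This is negligible in both theorems, by \eqref{lower} and because $\lambda(\ii\fb)\geq n/2$.

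\end{document}
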